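\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\operatorname{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\system}{(M^{n},g,N)}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[No short hair for static black holes]{No short hair for static black holes\\ via conformal doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'u\~nez, Quevedo, and Sudarsky showed that the hair of a static, spherically symmetric black hole extends beyond $3/2$ times the horizon radius, and conjectured that this bound is universal. We prove it for static asymptotically flat black holes without any spatial symmetry. Radii are measured by a canonical function which is the area radius in the spherically symmetric case. The horizon may be disconnected, and the matter is subject only to the weak energy condition and a trace condition. We obtain the optimal radius in every dimension, and a lower bound for the energy that lies beyond it.

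The same argument removes the symmetry assumption from Hod's theorem that hair extends beyond the innermost photon sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The exterior of the $(n+1)$-dimensional Schwarzschild black hole of mass $m>0$, $n\geq3$, carries the metric
\begin{align}\label{schwarz}
-\Big(1-\frac{2m}{r^{n-2}}\Big)dt^{2}+\Big(1-\frac{2m}{r^{n-2}}\Big)^{-1}dr^{2}+r^{2}\Omega,
\end{align}
where $\Omega$ is the round metric on $\mathbb{S}^{n-1}$. Its horizon has radius $r_{0}=(2m)^{1/(n-2)}$. Its photon sphere has radius $(n/2)^{1/(n-2)}r_{0}$, which is $\frac32r_{0}$ when $n=3$.

In vacuum there are no other static asymptotically flat black holes. Once matter is allowed, there are many black holes with \emph{hair}, see the reviews \cite{Heusler,HR}, and they need not be spherically symmetric \cite{KK,RW}. N\'u\~nez, Quevedo, and Sudarsky \cite{NQS} found that the number $3/2$ nevertheless keeps a meaning. They considered static, spherically symmetric black holes with $n=3$ whose energy momentum tensor satisfies the weak energy condition and has non-positive trace. They proved that the radial pressure cannot begin its asymptotic decay before the area radius has reached $3/2$ times that of the horizon. They proposed this lower bound for the length of hair as a universal law, the \emph{no short hair conjecture}.

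Hod \cite{Hod11} showed under the same assumptions that the hair extends beyond the innermost photon sphere. For other dimensions and field equations, see \cite{GSS}. Some bound on the pressure is necessary by the examples of Brown and Husain \cite{BH}, and Hod \cite{Hod14} has given evidence that the conjecture fails for rotating black holes. This leaves general static black holes. The proofs just mentioned analyze the radial conservation law, an ordinary differential equation, and we know of no earlier version of them without symmetry.

We treat general static black holes, using conformal doubling, as do Cederbaum and Galloway \cite{CG}. Bunting and Masood-ul-Alam \cite{BMuA} proved vacuum black hole uniqueness by doubling the time slice, rescaling it by a function of the lapse, and applying the positive mass theorem. To prove uniqueness of photon spheres, Cederbaum and Galloway ran this argument with a lapse that is in part artificial, defined on necks which they glue to the physical manifold. We also use an artificial lapse. In the presence of matter, the true lapse produces non-negative scalar curvature only under strong restrictions, as in \cite{EOS}. We replace it by solutions of the conformal Laplace equation on the double. Besides a mass inequality, these provide a family of hypersurfaces, the \emph{leaves}, and a \emph{radius} $r$ for each leaf. The \emph{horizon radius} $r_{0}$ is the least of these radii. The new step is to average logarithms over the leaves. This turns the field equations into two Riccati inequalities, in which all deviations from spherical symmetry have a favorable sign.

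Section \ref{sec:setup} introduces the leaves and derives the Riccati inequalities. Section \ref{sec:proof} contains the proof of our main result. Here $\rho$ is the energy density, $S$ is the spatial stress tensor, and $\{r>r_{*}\}$ is the union of the leaves of radius larger than $r_{*}$.

{\renewcommand{\thetheorem}{\ref{thm:main}}
\begin{theorem}
Let $\system$ be a static black hole system of mass $m$, with a (possibly disconnected) horizon of radius $r_{0}$. Assume the weak energy condition and $\tr S\leq w\rho$ for some constant $w>0$. Set
\[
m_{0}:=\frac{r_{0}^{n-2}}{2},\qquad\theta:=1+\frac{2w}{n-2},\qquad r_{*}:=\Big(\frac{\theta}{\theta-1}\Big)^{\frac{1}{n-2}}r_{0}.
\]
Then either $\system$ is a Schwarzschild system, or $m>m_{0}$ and
\[
\int_{\{r>r_{*}\}}\rho\,dV\geq\frac{\theta-1}{\theta(\theta+2)}\,\frac{(m-m_{0})^{2}}{m}>0.
\]
The ratio $r_{*}/r_{0}$ is optimal for all $n$ and $w$.
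\end{theorem}
\addtocounter{theorem}{-1}}

\begin{remark}
The trace condition of \cite{NQS} is the case $w=1$. Then $r_{*}$ is the radius of the Schwarzschild photon sphere. For $n=3$, the conclusion is that every static black hole other than Schwarzschild satisfies
\begin{align}\label{eq:three}
\int_{\{r>\frac32r_{0}\}}\rho\,dV\geq\frac{2}{15\,m}\Big(m-\frac{r_{0}}{2}\Big)^{2}>0.
\end{align}
One should think of $m-r_{0}/2$ as the mass of the hair. The estimate has content also for hair with an infinite tail, and it appears to be new even in spherical symmetry.
\end{remark}

\begin{remark}
Without symmetry, the conjecture requires a choice of radius. Ours depends only on $(M^{n},g)$. For every spherically symmetric black hole as in the theorem, the leaves are the spheres of symmetry, $r$ is their area radius, and $r_{0}$ is the area radius of the horizon (Lemma \ref{lem:spherical}). In general, $r$ is not the area radius of the leaves, and we do not know whether the theorem holds for the latter.
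\end{remark}

In spherical symmetry, the photon spheres are the critical spheres of $r/N$. In Section \ref{sec:photon} we define \emph{photon leaves} in the same way and extend Hod's theorem:

{\renewcommand{\thetheorem}{\ref{thm:photon}}
\begin{theorem}[Hair extends beyond the innermost photon leaf]
Let $\system$ be a static black hole system satisfying the weak energy condition and $\tr S\leq\rho$. Then it has an innermost photon leaf. If $\rho$ vanishes outside this leaf, then $\system$ is a Schwarzschild system.
\end{theorem}
\addtocounter{theorem}{-1}}

\section{Setup and definitions}\label{sec:setup}
We begin with the class of spacetimes to be considered. No matter model is specified. The symbol $O_{\infty}(|x|^{-a})$ stands for a function whose derivatives of order $i$ are $O(|x|^{-a-i})$ for all $i\geq0$.

\begin{definition}[Static black hole systems]\label{def:system}
A \emph{static black hole system} $\system$, $n\geq3$, consists of a smooth connected Riemannian manifold $(M^{n},g)$ with compact non-empty boundary and a smooth function $N$, the \emph{lapse}, with the following properties.
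\begin{enumerate}
\item The lapse is positive in the interior. The \emph{horizon} $\partial M$ is totally geodesic, and on it $N=0$ and $\nu(N)>0$, where $\nu$ is the unit normal pointing into $M^{n}$.
\item Outside a compact set, $M^{n}$ is diffeomorphic to the exterior of a ball in $\R^{n}$, and in the corresponding coordinates
\begin{align}\label{AF}
\begin{split}
g_{ij}&=\Big(1+\frac{2m}{n-2}|x|^{2-n}\Big)\delta_{ij}+O_{\infty}(|x|^{1-n}),\\
N&=1-m|x|^{2-n}+O_{\infty}(|x|^{1-n}).
\end{split}
\end{align}
\end{enumerate}
The constant $m$ is the \emph{mass}. The associated spacetime metric is $-N^{2}dt^{2}+g$. If it is isometric to \eqref{schwarz}, we speak of a \emph{Schwarzschild system}.
\end{definition}

Condition (1) holds at non-degenerate Killing horizons. Condition (2) is the usual asymptotic assumption in static uniqueness theorems \cite{BMuA,GIS,EOS}.

\subsection{Notation and conventions}
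Let $\omega$ be the area of $\mathbb{S}^{n-1}$ and put $\varpi:=(n-2)\omega$. We write the Einstein tensor of the spacetime as $(n-1)\omega\,T$, which is $8\pi T$ for $n=3$. The energy density is $\rho:=N^{-2}T(\partial_{t},\partial_{t})$, and $S$ is the restriction of $T$ to $M^{n}$. The mixed components of $T$ vanish, so the weak energy condition means $\rho\geq0$ and $S+\rho g\geq0$. With $\Scal$ the scalar curvature and $\triangle$ the Laplacian of $g$, the Einstein equations give
\begin{align}\label{eq:constraint}
\lambda&:=\frac{n-2}{4(n-1)}\Scal=\frac{\varpi}{2}\rho,\\\label{eq:lapse}
\triangle N&=\omega\big((n-2)\rho+\tr S\big)N.
\end{align}
By \eqref{AF}, both $\lambda$ and $\triangle N$ are $O_{\infty}(|x|^{-n-1})$. The condition $\tr S\leq w\rho$ is equivalent to
\begin{align}\label{eq:trace}
\frac{\triangle N}{N}-\lambda\leq\theta\lambda,\qquad\theta=1+\frac{2w}{n-2}.
\end{align}
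From now on we always assume $\rho\geq0$.

\subsection{Definition of the leaves and their radii}
As $\lambda\geq0$, the conformal Laplace equation $\triangle u=\lambda u$ has unique solutions $\varphi$ and $\psi$ which tend to $1$ at infinity and satisfy
\begin{align}\label{eq:bc}
\nu(\varphi)=0,\qquad\psi=0\qquad\text{on }\partial M.
\end{align}
By standard linear theory on asymptotically flat ends, see e.\,g.\ \cite{Bartnik}, there are constants $\alpha,\beta$ with
\begin{align}\label{eq:exp}
\begin{split}
\varphi&=1-\alpha|x|^{2-n}+O_{\infty}(|x|^{\frac32-n}),\\
\psi&=1-\beta|x|^{2-n}+O_{\infty}(|x|^{\frac32-n}).
\end{split}
\end{align}
The maximum principle and the Hopf lemma give $0\leq\psi<\varphi\leq1$, with $\psi>0$ in the interior and $\nu(\psi)>0$ on $\partial M$. In vacuum, $\varphi=1$ and $\psi=N$.

The vector field $\varphi\nabla\psi-\psi\nabla\varphi$ is divergence free. Comparing its flux at infinity and on the horizon, we find
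\begin{align}\label{def:c}
c:=\beta-\alpha=\frac1\varpi\int_{\partial M}\varphi\,\nu(\psi)\,dA>0.
\end{align}
We set
\begin{align}\label{def:xi}
u_{\pm}:=\frac{\varphi\pm\psi}{2},\qquad\xi:=\log\frac{u_{+}}{u_{-}},\qquad Z:=\frac{c}{2u_{+}u_{-}},\qquad\rad:=Z^{\frac1{n-2}}.
\end{align}
The function $\xi:M^{n}\to[0,\infty)$ is smooth and proper. It vanishes exactly on $\partial M$, where $\nu(\xi)>0$. We record that
\begin{align}\label{eq:Z}
Z^{-1}=\frac2c\,u_{+}^{2}e^{-\xi},\qquad Z^{-1}\nabla\xi=\frac1c(\varphi\nabla\psi-\psi\nabla\varphi).
\end{align}
In particular, $Z^{-1}\nabla\xi$ is divergence free with total flux $\varpi$. Hence
\begin{align}\label{def:pi}
d\pi_{s}:=\frac{|\nabla\xi|}{\varpi Z}\,dA
\end{align}
is a probability measure on $\{\xi=s\}$ for each regular value $s\geq0$.

\begin{definition}[Leaves and radii]\label{def:leaves}
The \emph{leaves} are the level sets $\Sigma_{s}:=\{\xi=s\}$, $s\geq0$. For regular $s$, the \emph{radius} of $\Sigma_{s}$ is the geometric mean
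\begin{align}
r(s):=\exp\int_{\Sigma_{s}}\log\rad\,d\pi_{s}.
\end{align}
The \emph{horizon radius} is $r_{0}:=\inf_{s}r(s)$.
\end{definition}

\begin{remark}
The leaves need not be connected or smooth. Proposition \ref{prop} shows that $r$ extends to a $C^{1}$ function on $[0,\infty)$, so every leaf has a radius. Taking the infimum in the definition of $r_{0}$ is analogous to using the least enclosing area in the Penrose inequality. In vacuum, $\xi$ and $\rad^{-2}g$ are, up to scale, the harmonic function and the cylindrical metric studied by Agostiniani and Mazzieri \cite{AM}.
\end{remark}

\subsection{Properties of the leaves}
We first check that Definition \ref{def:leaves} extends the notion of radius used in \cite{NQS}.

\begin{lemma}\label{lem:spherical}
If $\system$ is spherically symmetric, then the leaves are the spheres of symmetry, and $\rad$ and $r$ equal their area radius. If the weak energy condition holds as well, then $r_{0}$ is the area radius of $\partial M$.
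\end{lemma}

\begin{proof}
Write $g=dl^{2}+a(l)^{2}\Omega=a^{2}(d\sigma^{2}+\Omega)$ with $l=\sigma=0$ on $\partial M$, and let a dot denote $d/dl$. Then $\dot a(0)=0$, while $\dot a\to1$ and $\sigma\to\infty$ at infinity. By uniqueness, $\varphi$ and $\psi$ are radial. Conformal covariance of $\triangle-\lambda$, the conditions \eqref{eq:bc}, and $\psi/\varphi\to1$ give
\[
\varphi=Ca^{\frac{2-n}{2}}\cosh\frac{(n-2)\sigma}{2},\qquad\psi=Ca^{\frac{2-n}{2}}\sinh\frac{(n-2)\sigma}{2}
\]
with a common constant $C$. Thus $\xi=(n-2)\sigma$, and $Z$ is a constant multiple of $a^{n-2}$. The multiple is $1$ because \eqref{def:pi} has total mass $1$. Finally, the energy condition for radial null vectors says that $\dot a/N$ is non-increasing. Its limit is $1$, so $a$ is increasing.
\end{proof}

We return to the general case. For a function $h$, a vector field $X$, and a regular value $s$ of $\xi$, put
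\begin{align}
[h](s):=\frac1\varpi\int_{\Sigma_{s}}\frac{h}{|\nabla\xi|}\,dA,\qquad\Phi(X):=[\,g(X,\nabla\xi)\,].
\end{align}
Thus $\varpi\,\Phi(X)$ is the flux of $X$ through the leaves. Primes denote derivatives with respect to $s$.

\begin{lemma}\label{lem:coarea}
Let $h$ and $X$ be smooth on $\{s_{1}\leq\xi\leq s_{2}\}$. Then $[h]$ is integrable on $[s_{1},s_{2}]$, and
\begin{align}\label{eq:coarea}
\varpi\int_{J}[h]\,ds=\int_{\xi^{-1}(J)}h\,dV
\end{align}
for every Borel set $J\subset[s_{1},s_{2}]$. Moreover, $\Phi(X)$ extends to an absolutely continuous function on $[s_{1},s_{2}]$ with $\Phi(X)'=[\diver X]$ almost everywhere.
\end{lemma}

\begin{proof}
The differential of a smooth function vanishes almost everywhere on its zero set. By induction, $d\xi$ vanishes to infinite order at almost every critical point of $\xi$. But $\xi$ is a non-constant solution of the elliptic equation $\diver(Z^{-1}\nabla\xi)=0$, so by unique continuation \cite{Aronszajn} there is no point at which $d\xi$ vanishes to infinite order. The critical set therefore has measure zero, and \eqref{eq:coarea} follows from the coarea formula and Sard's theorem. For the second claim, apply the divergence theorem between two regular leaves and use \eqref{eq:coarea}.
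\end{proof}

The next proposition takes the place of the radial field equations.

\begin{Prop}\label{prop}
Let $f=1$ or $f=N$, and let $m_{f}=0$ or $m_{f}=m$, respectively. Then
\[
s\mapsto\int_{\Sigma_{s}}\log(f^{2}Z)\,d\pi_{s}
\]
extends to a $C^{1}$ function, on $[0,\infty)$ if $f=1$ and on $(0,\infty)$ if $f=N$. Its derivative $P_{f}$ is locally absolutely continuous and satisfies
\begin{align}\label{eq:riccati}
P_{f}'&\leq\frac{1-P_{f}^{2}}{2}+2\Big[Z^{-1}\Big(\frac{\triangle f}{f}-\lambda\Big)\Big]\quad\text{a.\,e.},\\\label{eq:limit}
\lim_{s\to\infty}e^{s}(P_{f}-1)&=\frac2c\,(2m_{f}-\alpha-\beta).
\end{align}
Furthermore, $P_{1}(0)=0$.
\end{Prop}

\begin{proof}
Put $L:=\log Z$ and $H:=L+2\log f$. We have $\triangle\log u_{\pm}=\lambda-|\nabla\log u_{\pm}|^{2}$ and $2\nabla\log u_{\pm}=-\nabla L\pm\nabla\xi$. Adding the equations for the two signs gives
\[
\triangle L=\tfrac12|\nabla L|^{2}+\tfrac12|\nabla\xi|^{2}-2\lambda.
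\]
It follows that
\begin{align}\label{eq:H}
\begin{split}
Z\diver(Z^{-1}\nabla H)&=\triangle H-g(\nabla L,\nabla H)\\
&=\tfrac12|\nabla\xi|^{2}-\tfrac12|\nabla H|^{2}+2\Big(\frac{\triangle f}{f}-\lambda\Big).
\end{split}
\end{align}
The mean of $H$ with respect to $d\pi_{s}$ is $\Phi(HZ^{-1}\nabla\xi)$. By Lemma \ref{lem:coarea}, it has the derivative
\[
P_{f}=[Z^{-1}g(\nabla H,\nabla\xi)]=\Phi(Z^{-1}\nabla H),
\]
which is itself locally absolutely continuous. Since $[Z^{-1}|\nabla\xi|^{2}]=1$, the Cauchy--Schwarz inequality gives $P_{f}^{2}\leq[Z^{-1}|\nabla H|^{2}]$. Now \eqref{eq:riccati} follows from \eqref{eq:H} and Lemma \ref{lem:coarea}.

By \eqref{eq:Z}, we have $\nabla(H-\xi)=2\nabla\log(f/u_{+})$ and hence
\[
e^{s}(P_{f}-1)=\frac4c\,\Phi\big(u_{+}^{2}\nabla\log(f/u_{+})\big).
\]
The divergence of the vector field on the right is $O(|x|^{-n-1})$, so the limit of its flux may be computed on coordinate spheres. With \eqref{AF} and \eqref{eq:exp}, this yields \eqref{eq:limit}. Finally, $Z=2c/(\varphi^{2}-\psi^{2})$ has vanishing normal derivative on $\partial M$ by \eqref{eq:bc}, so that $P_{1}(0)=0$.
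\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
We can now prove the no short hair theorem for static black holes.

\begin{theorem}\label{thm:main}
Let $\system$ be a static black hole system of mass $m$, with a (possibly disconnected) horizon of radius $r_{0}$. Assume the weak energy condition and $\tr S\leq w\rho$ for some constant $w>0$. Set
\[
m_{0}:=\frac{r_{0}^{n-2}}{2},\qquad\theta:=1+\frac{2w}{n-2},\qquad r_{*}:=\Big(\frac{\theta}{\theta-1}\Big)^{\frac{1}{n-2}}r_{0}.
\]
Then either $\system$ is a Schwarzschild system, or $m>m_{0}$ and
\begin{align}\label{eq:main}
\int_{\{r>r_{*}\}}\rho\,dV\geq\frac{\theta-1}{\theta(\theta+2)}\,\frac{(m-m_{0})^{2}}{m}>0.
\end{align}
The ratio $r_{*}/r_{0}$ is optimal for all $n$ and $w$.
\end{theorem}

We rely on two known results.

\smallskip\noindent
\emph{Positive mass theorem.} Consider a complete scalar flat manifold without boundary, of dimension $n\geq3$, which is the union of a compact set and finitely many asymptotically flat ends. Then each end has non-negative mass. This is due to Schoen and Yau for $n\leq7$ \cite{SY,Schoen}, to Witten for spin manifolds \cite{Witten}, and to Brendle and Wang in general \cite{BW}.\footnote{The result in \cite{BW} is stated for positive scalar curvature, to which one reduces by a small conformal change.} By Miao's smoothing \cite{Miao}, it remains true for metrics that are $C^{1,1}$ across a compact hypersurface and smooth up to it from both sides.

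\smallskip\noindent
\emph{Vacuum uniqueness.} A static black hole system with $T=0$ is a Schwarzschild system. See \cite{BMuA} for $n=3$ and \cite{Hwang,GIS} for $n>3$. Restrictions on dimension or spin enter those proofs only through the positive mass theorem; compare also \cite{Bi}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The proof has four steps. In Step 1, we double $(M^{n},g)$ and deduce $m\geq\alpha+\beta$ from the positive mass theorem. In Step 2, we apply Proposition \ref{prop} with $f=1$ and construct a mass function which is bounded below by $m_{0}$ and tends to $\alpha+\beta$. In Step 3, we apply it with $f=N$. We obtain a function $k$ which starts below a certain barrier and, by Step 1, ends above it. It can gain on the barrier only by means of matter on leaves of radius larger than $r_{*}$, and this proves the estimate. Step 4 deals with the case $m=m_{0}$ and with optimality.

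\subsection*{Step 1: Doubling and conformal change}
Glue two copies $M^{\pm}$ of $M^{n}$ along $\partial M$, using Gaussian normal coordinates. Since $\partial M$ is totally geodesic, the doubled metric $\widetilde g$ is $C^{1,1}$. For $\delta>0$, define
\[
u:=u_{\pm}+\delta u_{\mp}\quad\text{on }M^{\pm}.
\]
This positive function is a linear combination of the even extension of $\varphi$ and the odd extension of $\psi$. It is therefore $C^{1,1}$ by \eqref{eq:bc}. It solves the conformal Laplace equation, and it tends to $1$ in $M^{+}$ and to $\delta$ in $M^{-}$. Hence $\widehat g:=u^{4/(n-2)}\,\widetilde g$ is complete and scalar flat, with two asymptotically flat ends. On $M^{+}$,
\[
u=1-\frac{\alpha+\beta-\delta c}{2}\,|x|^{2-n}+O_{\infty}(|x|^{\frac32-n}),
\]
so this end has mass $m-\alpha-\beta+\delta c$ with respect to $\widehat g$. We apply the positive mass theorem and let $\delta\to0$ to obtain
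\begin{align}\label{eq:pmt}
m\geq\mu_{\infty}:=\alpha+\beta.
\end{align}
This inequality is equivalent to Bray's mass--capacity inequality \cite{Bray} for the metric $\varphi^{4/(n-2)}g$.

\subsection*{Step 2: A mass function for the leaves}
Write
\[
z:=r^{n-2},\qquad P:=P_{1}=\frac{z'}{z},\qquad\Lambda:=[Z^{-1}\lambda]\geq0.
\]
Proposition \ref{prop} and \eqref{eq:Z} give
\begin{align}\label{eq:P}
1-P^{2}-2P'\geq4\Lambda\quad\text{a.\,e.},\qquad P(0)=0,
\end{align}
and, as $s\to\infty$,
\begin{align}\label{eq:Plimit}
ze^{-s}\to\frac c2,\qquad e^{s}(1-P)\to\frac{2\mu_{\infty}}{c}.
\end{align}
In particular $z\to\infty$. So $z$ attains its minimum $2m_{0}>0$ at some $s_{0}\geq0$, and $P(s_{0})=0$ whether or not $s_{0}=0$. Define
\begin{align}\label{def:mu}
\mu:=\frac z2\,(1-P^{2}).
\end{align}
In spherical symmetry, this is the Hawking mass of the leaves. By \eqref{eq:Plimit}, $\mu\to\mu_{\infty}$. Moreover,
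\begin{align}\label{eq:muprime}
\mu'=\frac z2\,P\,(1-P^{2}-2P').
\end{align}

\smallskip\noindent
\emph{Why $\mu\geq m_{0}$ everywhere.} At a zero of $P$ we have $\mu=z/2\geq m_{0}$. If $P(s)>0$, then $P$ has a last zero before $s$, because $P(0)=0$. By \eqref{eq:P} and \eqref{eq:muprime}, $\mu$ is non-decreasing from that zero to $s$. If $P(s)<0$, then $P$ has a first zero after $s$, because $P\to1$, and $\mu$ is non-increasing from $s$ to that zero. In both cases $\mu(s)\geq m_{0}$.

\smallskip
Together with \eqref{eq:pmt}, this shows
\begin{align}\label{eq:chain}
m\geq\mu_{\infty}\geq m_{0}>0,\qquad|P|<1.
\end{align}
We may therefore introduce
\[
b:=e^{s}\,\frac{1-P}{1+P}>0,\qquad D:=\frac{1-P^{2}-2P'}{1-P^{2}}\geq0.
\]
From \eqref{eq:P}, \eqref{eq:Plimit}, and \eqref{eq:muprime} we obtain
\begin{align}\label{eq:b}
b'=Db\geq\frac{4e^{s}\Lambda}{(1+P)^{2}},\qquad\mu'=PD\mu,\qquad\lim_{s\to\infty}b=\frac{\mu_{\infty}}{c}.
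\end{align}
Here and below, relations involving derivatives hold almost everywhere.

\subsection*{Step 3: Comparison with the lapse}
On $(0,\infty)$, put $Q:=P_{N}$ and
\[
k:=e^{s}\,\frac{Q-1}{Q+1}\quad\text{where }Q>1,\qquad k:=0\quad\text{where }Q\leq1.
\]
Then $k$ is locally absolutely continuous and $0\leq k<e^{s}$. By \eqref{eq:trace} and \eqref{eq:riccati}, we have $2Q'\leq1-Q^{2}+4\theta\Lambda$. Where $Q>1$, it follows that
\[
k'=e^{s}\,\frac{Q^{2}-1+2Q'}{(Q+1)^{2}}\leq\frac{4\theta\Lambda e^{s}}{(Q+1)^{2}},\qquad\frac{2}{Q+1}=1-ke^{-s}.
\]
On the remaining set, $k'=0$ almost everywhere. Using also \eqref{eq:limit} and \eqref{eq:chain}, we conclude that
\begin{align}\label{eq:k}
k'\leq\theta\Lambda e^{s}(1-ke^{-s})^{2},\qquad\lim_{s\to\infty}k=\frac{2m-\mu_{\infty}}{c}.
\end{align}
In spherical symmetry, $k-b$ has the sign of the radial pressure, the quantity studied in \cite{NQS}. To obtain a quantitative result, we compare $k$ with a barrier slightly below $b$:
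\[
k_{*}:=(1-\eps j^{2})\,b,\qquad j:=1-\frac{m_{0}}{\mu}\in[0,1),\qquad\eps:=\frac{\theta-1}{\theta+2}\in(0,1).
\]
By \eqref{eq:b}, $j'=(1-j)PD$. Therefore
\begin{align}\label{eq:barrier}
k_{*}'=\big(1-\eps j^{2}-2\eps j(1-j)P\big)\,b'\geq\big(1-\eps j(2-j)\big)\,b'.
\end{align}
In particular, $k_{*}'\geq0$ and $k_{*}'\geq(1-2\eps j)\,b'$.

\smallskip\noindent
\emph{Why $k'\leq k_{*}'$ wherever $k>k_{*}$ and $r\leq r_{*}$.} Put $\eta:=\eps j^{2}/2$. If $k>k_{*}$, then
\[
0<1-ke^{-s}<1-k_{*}e^{-s}=\frac{2\big((1-\eta)P+\eta\big)}{1+P}.
\]
By convexity, $((1-\eta)P+\eta)^{2}\leq(1-\eta)P^{2}+\eta\leq P^{2}+\eps j$. Thus \eqref{eq:k} and \eqref{eq:b} give
\begin{align}\label{eq:kinner}
k'\leq\theta\,(P^{2}+\eps j)\,b'.
\end{align}
If also $r\leq r_{*}$, that is, $z\leq2m_{0}\theta/(\theta-1)$, then
\[
1-P^{2}=\frac{2\mu}{z}\geq\frac{\theta-1}{\theta}\,\frac{1}{1-j}\geq\frac{\theta-1}{\theta}\,(1+j).
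\]
This says $\theta P^{2}\leq1-(\theta-1)j$. By the choice of $\eps$, the factor in \eqref{eq:kinner} is at most
\[
1-(\theta-1)j+\theta\eps j=1-2\eps j,
\]
and the claim follows from \eqref{eq:barrier}.

\smallskip
On the leaves with $r>r_{*}$ we use a cruder bound. From $k_{*}'\geq0$, \eqref{eq:k}, \eqref{eq:Z}, $u_{+}\leq1$, and \eqref{eq:constraint}, we get
\[
c\,(k-k_{*})'\leq\theta\,c\,e^{s}\Lambda=\theta\,[2\lambda u_{+}^{2}]\leq\theta\varpi\,[\rho].
\]
At $s_{0}$ we have $P=0$ and $\mu=m_{0}$, so $k_{*}(s_{0})=e^{s_{0}}$. As $k<e^{s}$, the positive part $(k-k_{*})_{+}$ tends to $0$ as $s\downarrow s_{0}$. We integrate the derivative of this positive part over $(s_{0},\infty)$ and apply \eqref{eq:coarea}:
\begin{align}\label{eq:almost}
\theta\int_{\{r>r_{*}\}}\rho\,dV\geq c\lim_{s\to\infty}(k-k_{*})=2(m-\mu_{\infty})+\eps\,\frac{(\mu_{\infty}-m_{0})^{2}}{\mu_{\infty}}.
\end{align}
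The function $y\mapsto(y-m_{0})^{2}/y$ has derivative at most $1$. By \eqref{eq:chain}, the right hand side of \eqref{eq:almost} is thus at least $\eps(m-m_{0})^{2}/m$. This proves \eqref{eq:main} whenever $m>m_{0}$.

\subsection*{Step 4: Rigidity and optimality}
By \eqref{eq:chain}, the only remaining case is $m=\mu_{\infty}=m_{0}$. Then $k$ and $b$ have the same limit. Let $s_{1}\geq0$ be the last zero of $P$, so that $P>0$ on $(s_{1},\infty)$. On this interval, $\mu$ is non-decreasing, at least $m_{0}$, and converges to $m_{0}$. It is thus constant. By \eqref{eq:b} and \eqref{eq:k}, it follows that
\[
D=0,\qquad\Lambda=0,\qquad b=e^{s_{1}},\qquad k'\leq0\qquad\text{on }(s_{1},\infty).
\]
If $s_{1}$ were positive, we would have $\lim k\leq k(s_{1})<e^{s_{1}}=\lim b$, a contradiction. Hence $s_{1}=0$, and $\rho\equiv0$ by \eqref{eq:coarea}. The weak energy condition now gives $S\geq0$, while $\tr S\leq0$. So $T=0$, and $\system$ is a Schwarzschild system by vacuum uniqueness.

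\smallskip\noindent
\emph{Why $r_{*}$ cannot be increased.} We use Einstein's clusters of particles on circular orbits \cite{Einstein}. Fix $r_{0},\delta>0$, and let $m_{0}$ and $r_{*}$ be as in the theorem. Choose a smooth non-decreasing function $\mathfrak m$ on $[r_{0},\infty)$ with
\[
\mathfrak m=\begin{cases}m_{0}&\text{if }r^{n-2}\leq(1+\delta)\,r_{*}^{n-2},\\(1+\delta)\,m_{0}&\text{if }r^{n-2}\geq(1+2\delta)\,r_{*}^{n-2}.\end{cases}
\]
Then $r^{n-2}>2\mathfrak m$ for $r>r_{0}$. Define $g$ and $N$ by
\[
g=\frac{dr^{2}}{1-2\mathfrak m\,r^{2-n}}+r^{2}\Omega,\qquad\frac rN\frac{dN}{dr}=\frac{(n-2)\,\mathfrak m}{r^{n-2}-2\mathfrak m},\qquad N\to1.
\]
This system is Schwarzschild near infinity and, up to a constant factor in $N$, near $r=r_{0}$. So it is a static black hole system. Its energy density is $\rho=\omega^{-1}r^{1-n}\,d\mathfrak m/dr\geq0$, and the equation for $N$ says that the radial pressure vanishes. The contracted Bianchi identity then gives
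\[
\tr S=\frac{(n-2)\,\mathfrak m}{r^{n-2}-2\mathfrak m}\,\rho.
\]
Thus $S\geq0$, and the weak energy condition holds. On the support of $\rho$ we have $r^{n-2}\geq2\mathfrak m\,\theta/(\theta-1)$, which gives $\tr S\leq w\rho$. By Lemma \ref{lem:spherical}, the coordinate $r$ is the radius of the leaves and $r_{0}$ is the horizon radius. The system is not Schwarzschild, but all its matter lies in $\{r^{n-2}\leq(1+2\delta)r_{*}^{n-2}\}$. Since $\delta>0$ was arbitrary, the proof is complete.
\end{proof}

\section{Hair and photon spheres}\label{sec:photon}
In a static, spherically symmetric spacetime, a sphere of symmetry generates a photon sphere exactly if it is critical for $r/N$, its area radius in the optical metric $N^{-2}g$. For a general static black hole system, we define the \emph{optical radius} of the leaf $\Sigma_{s}$, $s>0$, by
\begin{align}
\widehat r(s):=\exp\int_{\Sigma_{s}}\log\frac{\rad}{N}\,d\pi_{s}.
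\end{align}
By Proposition \ref{prop}, this extends to a $C^{1}$ function. We call $\Sigma_{s}$ a \emph{photon leaf} if $\widehat r\,'(s)=0$. In spherical symmetry, the photon leaves are the photon spheres by Lemma \ref{lem:spherical}. In general they satisfy the photon sphere condition only in this averaged sense.

\begin{theorem}[Hair extends beyond the innermost photon leaf]\label{thm:photon}
Let $\system$ be a static black hole system satisfying the weak energy condition and $\tr S\leq\rho$. Then it has an innermost photon leaf. If $\rho$ vanishes outside this leaf, then $\system$ is a Schwarzschild system.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:proof}, now with $\theta=n/(n-2)$. Then
\[
2(\log\widehat r\,)'=\frac{2}{n-2}P-(Q-P)=\theta P-Q.
\]
This tends to $\theta-1>0$ as $s\to\infty$. As $s\to0$ it tends to $-\infty$, because $Q-P=2\Phi(Z^{-1}\nabla\log N)$, while $N=0$ and $g(\nabla N,\nabla\xi)>0$ on $\partial M$. So there is a first zero $s_{\gamma}>0$, and $Q>\theta P$ on $(0,s_{\gamma})$.

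Set $E:=b-k$. By \eqref{eq:b}, \eqref{eq:k}, and \eqref{eq:pmt},
\begin{align}\label{eq:Eends}
\liminf_{s\to0}E\geq0,\qquad\lim_{s\to\infty}E=\frac2c\,(\mu_{\infty}-m)\leq0.
\end{align}
The numbers $1-ke^{-s}$ and $(1-be^{-s})_{+}=2P_{+}/(1+P)$ lie in $[0,1]$. The first exceeds the second by at most $E_{+}e^{-s}$, so its square exceeds that of the second by at most $2E_{+}e^{-s}$. With \eqref{eq:b} and \eqref{eq:k}, this gives
\begin{align}\label{eq:E}
E'+2\theta\Lambda E_{+}\geq\frac{4e^{s}\Lambda}{(1+P)^{2}}\,(1-\theta P_{+}^{2}).
\end{align}
In particular, $E\geq0$ on every interval $(0,s]$ on which the right hand side is non-negative.

We claim that $P<\theta^{-1/2}$ on $[0,s_{\gamma})$. Otherwise, consider the first $s<s_{\gamma}$ with $P(s)=\theta^{-1/2}$. Then $E(s)\geq0$ by what was just said. On the other hand, $Q>\theta P=1/P>1$ at $s$, which implies $k(s)>b(s)$. This contradiction proves the claim.

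Now suppose that $\rho=0$ on $\{\xi>s_{\gamma}\}$. Then $\Lambda$ is integrable, and the right hand side of \eqref{eq:E} is non-negative everywhere and positive wherever $\Lambda>0$. Hence $E\geq0$, and the function $E\exp\big(2\theta\int_{0}^{s}\Lambda\big)$ is non-decreasing. By \eqref{eq:Eends}, it vanishes identically. So \eqref{eq:E} forces $\Lambda=0$ almost everywhere, that is, $\rho\equiv0$. We conclude as in Step 4 above.
\end{proof}

For $n=3$, the weak energy condition and $\tr S\leq\rho$ hold for Yang--Mills fields, for collisionless matter, for time-independent Skyrme fields, and for time-independent uncharged scalar fields with non-negative potential. They are preserved under sums. Estimate \eqref{eq:three} and Theorem \ref{thm:photon} therefore apply to all static black hole systems in these theories, whatever their shape and number of horizon components. If only the dominant energy condition is known, one can take $w=3$ in Theorem \ref{thm:main}, and the hair must still extend beyond the radius $\frac76r_{0}$.

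\end{document}
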